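# A short proof of well-posedness and long-time behaviour for the stochastic Camassa–Holm equation with pseudo-differential noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso-Orán, Pang and Tang studied the Camassa–Holm equation with damping, fractional diffusion and pseudo-differential noise. They proved local well-posedness, blow-up criteria, two global existence theorems, and the existence of an evolution system of measures. We give a short proof of all these results under the same hypotheses. It includes the cancellation estimates that the original proof imports.

## 1. The theorem

We work with real functions on $\mathbb K=\mathbb R$ or $\mathbb T$. Put $D=(1-\partial_x^2)^{1/2}$ and $\Lambda=(-\partial_x^2)^{1/2}$. We write $(\cdot,\cdot)$ for the $L^2$ product, $\langle f,g\rangle_r=(D^rf,D^rg)$ and $\|\cdot\|_r$ for the product and norm of $H^r$, and $|\cdot|_\infty$ for the supremum norm. For a sequence $f=(f_k)$, set $\|f\|_r^2=\sum_k\|f_k\|_r^2$. Let $\Psi^a$ be the pseudo-differential operators with symbols in $S^a_{1,0}$ that preserve real functions.

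Set
$$B(v)=vv_x+F(v),\qquad F(v)=\partial_xD^{-2}\big(v^2+\tfrac12v_x^2\big).$$
The equation, in Itô form, is
$$du=\Big[-\varepsilon\Lambda^{2\theta}u-\lambda(t)u-B(u)+\tfrac12\sum_kQ_k^2u\Big]dt+\sum_kQ_ku\,dW_k+\sum_kh_k(t,u)\,d\widetilde W_k.\tag{E}$$
Here $\varepsilon\ge0$, $0<\theta\le1$ and $0\le\lambda\in L^1_{\rm loc}(\mathbb R)$. The $W_k,\widetilde W_k$ are independent two-sided Brownian motions, and $(\mathcal F_t)$ is the augmented filtration of their increments. We assume (Q) and (H) throughout.

**(Q)** $Q_k=a_k\mathcal A_k+b_k\mathcal B_k$ with $a_kb_k=0$, where:

- $(\mathcal A_k)$ is bounded in $\Psi^\alpha$, with $0\le\alpha\le1$;
- $(\mathcal B_k)$ is a bounded sequence of Fourier multipliers in $\Psi^\beta$, with $\beta\ge0$;
- $(\mathcal A_k+\mathcal A_k^*)$ and $(\mathcal B_k+\mathcal B_k^*)$ are bounded in $\Psi^0$;
- $(b_k)\in\ell^2$, and either $(a_k)\in\ell^2$ or the $a_k$ are functions with $\sum_k\|a_k\|_r<\infty$ for every $r$.

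Let $\gamma_0=\max\{\alpha,\beta\}$, where $\alpha$ counts as $0$ if all $a_k$ vanish, and $\beta$ counts as $0$ if all $b_k$ vanish. Fix
$$m=\max\{2\gamma_0,\,1,\,2\theta\mathbf 1_{\varepsilon>0}\},\qquad s>\tfrac32+m,\qquad \tfrac32<\sigma<s-m.$$

**(H)** The maps $h_k:\mathbb R\times H^s\to H^s$ are Borel. For $v,w\in H^s$, the sequence $h=(h_k)$ satisfies
$$\|h(t,v)\|_r^2\le K_1(t,\|v\|_{W^{1,\infty}})(1+\|v\|_r^2)\qquad(r=1,s),$$
$$\|h(t,v)-h(t,w)\|_\sigma^2\le K_2(t,\|v\|_\sigma+\|w\|_\sigma)\|v-w\|_\sigma^2.$$
The $K_i(t,y)$ are positive and Borel, locally integrable in $t$, and nondecreasing in $y$. In [1] these two bounds are imposed at the Sobolev indices $\ge1$ and $>3/2$, respectively. We need only the displayed cases, all of which are used in [1].

Let $\Xi_1,\Xi_s,\Theta>0$ be any constants such that, for $v\in H^\infty$ and $r=1,s$,
$$\sum_k\big(\langle Q_k^2v,v\rangle_r+\|Q_kv\|_r^2\big)\le\Xi_r\|v\|_r^2,\qquad|\langle B(v),v\rangle_s|\le\Theta\|v\|_{W^{1,\infty}}\|v\|_s^2.\tag{1}$$
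Lemma 2 shows that they exist. The constants of [1] are defined by mollified versions of (1), and removing the mollifier shows that they satisfy (1). Thus the thresholds of [1] are unchanged.

Part C of the theorem uses one more hypothesis.

**(V)** There are $0<g\in L^1_{\rm loc}(\mathbb R)$ and $V\in C^2([0,\infty);[1,\infty))$, with $V'>0$, $V''\le0$ and $V(\infty)=\infty$, such that for all $t\in\mathbb R$ and $v\in H^s$, with $y=\|v\|_s^2$,
$$V'(y)\Big\{\big(\Xi_s+2\Theta\|v\|_{W^{1,\infty}}-2\lambda(t)\big)y+\|h(t,v)\|_s^2\Big\}+2V''(y)\sum_k\langle h_k(t,v),v\rangle_s^2\le g(t)V(y).$$

A *local solution* $(u,\tau)$ consists of a stopping time $\tau$ and a progressive $H^s$-valued process on $[0,\tau)$ that is bounded in $H^s$ on compact subintervals and satisfies (E) in integrated form. The integrals converge in $H^{s-m}\subset C^1$. Hence the paths are continuous in $H^{s-m}$ and weakly continuous in $H^s$. The solution is *maximal* if $\tau>0$ and $\limsup_{t\uparrow\tau}\|u(t)\|_s=\infty$ on $\{\tau<\infty\}$. Statements about random quantities hold almost surely.

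**Theorem** ([1, Theorems 2.1–2.3]). *Let $u_0$ be any $\mathcal F_0$-measurable $H^s$-valued random variable.*

**A.** *Equation (E) has a unique maximal solution $(u,\tau^*)$ with $u(0)=u_0$. Its paths lie in $C([0,\tau^*);H^s)$, the time $\tau^*$ does not depend on $s$, and $\limsup_{t\uparrow\tau^*}\|u(t)\|_{W^{1,\infty}}=\infty$ on $\{\tau^*<\infty\}$.*

**B.** *Suppose $K_1\equiv c_0$.*

1. *On $\{\tau^*<\infty\}$ we have $\int_0^{\tau^*}|u_x|_\infty\,dt=\infty$.*
2. *If $\varepsilon>0$ and $\theta>1/2$, then $\tau^*=\infty$.*
3. *If in addition $\lambda_\infty:=\liminf_{t\to\infty}\lambda(t)>(\Xi_1+c_0)/2$, then*
$$\limsup_{t\to\infty}\mathbb E\big[\|u(t)\|_1^2\mid\mathcal F_0\big]\le\frac{c_0}{2\lambda_\infty-\Xi_1-c_0},$$
*where the right side is $0$ if $\lambda_\infty=\infty$.*

**C.** *Suppose (V) holds.*

1. *We have $\tau^*=\infty$ and $\mathbb E[V(\|u(t)\|_s^2)\mid\mathcal F_0]\le V(\|u_0\|_s^2)e^{\int_0^tg}$.*
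2. *If $\mathcal F_0$-measurable data satisfy $\sup_j\|u_0^j\|_s<\infty$ and $\|u_0^j-u_0\|_\sigma\to0$, then their solutions satisfy $\mathbb E[1\wedge\|u^j(t)-u(t)\|_\sigma^2\mid\mathcal F_0]\to0$ for each $t>0$.*
3. *Let $\mathbb K=\mathbb T$ and $g\in L^1(\mathbb R)$. Write $u(t;t_0,v)$ for the solution started from $v$ at time $t_0$, and $P_{t_0,t}\varphi(v)=\mathbb E\varphi(u(t;t_0,v))$. There are Borel probability measures $(\mu_t)_{t\in\mathbb R}$ on $H^s$ such that*
$$\int P_{t_0,t}\varphi\,d\mu_{t_0}=\int\varphi\,d\mu_t\qquad(t_0\le t,\ \varphi\in C_b(H^s)).$$

## 2. Previous work and what is new

To my knowledge, the only proof of the whole theorem is that of Alonso-Orán, Pang and Tang [1]. Its local theory follows Tang and Wang [2], and its cancellation estimates come from [2, 3]. Part C3 combines the backward averages of Da Prato and Röckner [4] with the restricted Feller argument of Karlsen, Tang and Wang [5].

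The contribution here is a simpler proof. The changes are as follows.

| Step | In [1] | Here |
|---|---|---|
| Noise cancellations | Four mollified estimates, imported | One order-preserving map, applied once and then twice |
| Convergence of approximations | Eight families of terms and a quadratic variation estimate | The uniqueness estimate, with a small error term |
| Probabilistic bounds | Five Burkholder–Davis–Gundy arguments | One lemma on nonnegative martingales |
| Time continuity, refined blow-up criterion, Lyapunov bound | Separate arguments, including Kolmogorov's criterion and a logarithmic estimate | Direct consequences of one energy identity |
| Evolution system | Time averages, weak convergence on an incomplete space, Tietze extension, independence of the starting time | Prokhorov's theorem on the epigraph of the norm, without averaging |

Several ingredients have precedents.

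- Bounding approximations in a high norm and comparing them in a low norm is classical, and is also the plan of [1, 2].
- Operator algebra similar to that of Lemma 2(a) occurs in Aboulalaa's work on linear stochastic hyperbolic systems [6].
- Lemma 1 is Ville's inequality with an integrating factor, an elementary relative of the stochastic Gronwall lemma [7]. Geiss and Gess [8] use a stochastic Gronwall inequality to obtain a blow-up criterion for conservation laws.
- Chen and Gao [9] recover a top-order energy identity by mollification, and deduce time continuity, for radial and additive Itô noise on tori. Lemma 3 makes the same passage to the limit for pseudo-differential noise, which their setting does not include.
- Weakly continuous test functions, as in Section 7, were used for invariant measures by Maslowski and Seidler [10]. Sending the initial time to $-\infty$ is standard for entrance laws; see [11].

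No result of [1]–[11] is used below. We use standard Itô calculus in Hilbert spaces [12], Prokhorov's theorem, and two classical analytic tools.

**Symbolic calculus** ([13, §18.1], [14, Chapter 4]). An operator in $\Psi^a$ maps $H^{r+a}$ to $H^r$ for every real $r$, and its adjoint lies in $\Psi^a$. The product and commutator of operators in $\Psi^a$ and $\Psi^b$ lie in $\Psi^{a+b}$ and $\Psi^{a+b-1}$, respectively. These operations and the operator norms are continuous in the symbol seminorms.

**Sobolev inequalities** ([15]; see [16] for the periodic commutator estimate). For $r>1/2$, $H^r$ is an algebra embedded in $L^\infty$. For $r\ge1$,
$$\|[D^r,f]g\|_0\le C\big(|f_x|_\infty\|g\|_{r-1}+\|f\|_r|g|_\infty\big),\qquad\|f^2\|_r\le C|f|_\infty\|f\|_r.\tag{2}$$
On $\mathbb T$ the first bound is often stated with $\|f\|_{W^{1,\infty}}$. Subtracting the mean of $f$ gives (2).

## 3. Two lemmas

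An Itô process on $[0,\tau)$ is understood to have drift and squared diffusion coefficient integrable on compact subintervals of $[0,\tau)$.

**Lemma 1.** *Let $X\ge0$ be an Itô process on $[0,\tau)$ with drift at most $aX+c$. Here $c\ge0$ is constant, and $a$ is progressive and locally integrable on $[0,\tau)$. Put $A(t)=\int_0^ta$.*

*(i) If $c=0$, then for $L>0$,*
$$\mathbb P\Big(\sup_{t<\tau}e^{-A(t)}X(t)>L\ \Big|\ \mathcal F_0\Big)\le X(0)/L.$$
*In particular, the supremum is finite.*

*(ii) If $\tau=\infty$ and $a$ is deterministic, then $\mathbb E[X(t)\mid\mathcal F_0]\le y(t)$, where $y'=ay+c$ and $y(0)=X(0)$.*

*Proof.* By restricting to $\mathcal F_0$-events, assume that $X(0)$ is bounded. The product rule gives a stochastic integral $M$ with
$$0\le e^{-A(t)}X(t)\le X(0)+c\int_0^te^{-A}+M(t).$$
Stopped at $\tau_j=\tau\wedge\inf\{t<\tau:\langle M\rangle_t\ge j\}$, it is a continuous martingale on $[0,\infty)$. Every $t<\tau$ satisfies $t<\tau_j$ for large $j$. For (i), apply Doob's maximal inequality to the nonnegative martingale $X(0)+M(\cdot\wedge\tau_j)$ and let $j\to\infty$. For (ii), take conditional expectations at $t\wedge\tau_j$ and use Fatou's lemma. ∎

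Let $J_n$ be the Fourier multiplier with symbol $e^{-\xi^2/n^2}$, and let $J_\infty=I$.

**Lemma 2.** *Let $r\ge1$, $v,w\in H^\infty$ and $J=J_n$ with $1\le n\le\infty$. With constants independent of $n$:*

*(a)* $\displaystyle\sum_k\langle JQ_kv,Jv\rangle_r^2\le C\|v\|_r^4$ *and* $\displaystyle\sum_k\big|\langle JQ_k^2v,Jv\rangle_r+\|JQ_kv\|_r^2\big|\le C\|v\|_r^2$;

*(b)* $|\langle J(vw_x),Jw\rangle_r|\le C\big(|v_x|_\infty\|w\|_r+\|v\|_r|w_x|_\infty\big)\|w\|_r$;

*(c)* $|\langle JB(v),Jv\rangle_s|\le C|v_x|_\infty\|v\|_s^2$ *and* $\langle B(v),v\rangle_1=0$.

*Proof.* (a) The operator $S_k=Q_k+Q_k^*$ equals either $a_k(\mathcal A_k+\mathcal A_k^*)+[\mathcal A_k^*,a_k]$ or $b_k(\mathcal B_k+\mathcal B_k^*)$. By (Q), each $\Psi^0$ seminorm of $S_k$ is square-summable in $k$. So is each $\Psi^1$ seminorm of $a_k\mathcal A_k$. Define
$$L_kG=Q_k^*G+GQ_k=S_kG+[G,Q_k].$$

This map does not raise the order. If $Q_k=a_k\mathcal A_k$, it sends $\Psi^{2r}$ to itself, because $Q_k$ has order at most one. If $Q_k=b_k\mathcal B_k$, it sends Fourier multipliers in $\Psi^{2r}$ to Fourier multipliers in $\Psi^{2r}$, because the commutator vanishes. In both cases each seminorm of $L_kG$ is at most $c_k$ times a fixed seminorm of $G$, with $(c_k)\in\ell^2$.

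Take $G=J^2D^{2r}$, which is bounded in $\Psi^{2r}$ uniformly in $n$. The norms of $L_kG$ and $L_k^2G$ from $H^r$ to $H^{-r}$ are then bounded by fixed sequences in $\ell^2$ and $\ell^1$, respectively. This proves (a), since
$$((L_kG)v,v)=2\langle JQ_kv,Jv\rangle_r,\qquad((L_k^2G)v,v)=2\langle JQ_k^2v,Jv\rangle_r+2\|JQ_kv\|_r^2.$$

(b) Put $f=D^rw$ and pair the identity
$$JD^r(vw_x)=J[D^r,v]w_x+v(Jf)_x+[J,v]f_x$$
with $Jf$. The first term is bounded by (2), and the second gives $-\frac12\int v_x(Jf)^2$. The third vanishes if $n=\infty$. Otherwise $J$ is convolution with a Gaussian density $\rho$, and Friedrichs' integration by parts gives
$$[J,v]f_x(x)=\int_{\mathbb R}\partial_y\big\{\rho(y)(v(x-y)-v(x))\big\}f(x-y)\,dy.$$
Its $L^2$ norm is at most $|v_x|_\infty\|f\|_0\int(|y\rho'|+\rho)=2|v_x|_\infty\|f\|_0$.

(c) Write $B(v)=vv_x+2D^{-2}(vv_x)+\frac12\partial_xD^{-2}(v_x^2)$. For the first two terms use (b) with $r=s$ and $r=s-1$. By (2), the third has $H^s$ norm at most $C|v_x|_\infty\|v\|_s$. Finally,
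$$\langle B(v),v\rangle_1=(vv_x,v-v_{xx})-(v^2+\tfrac12v_x^2,v_x)=\tfrac12\int v_x^3-\tfrac12\int v_x^3=0.\qquad∎$$

## 4. The energy identity

The terms in Itô's formula for $\|u\|_s^2$ need not make sense separately. The combinations that occur, however, extend continuously to $H^s$.

**Lemma 3.** *There are continuous maps $p:H^s\to\mathbb R$ and $q:H^s\to\ell^2$, bounded on balls, with*
$$p(v)\le\big(\Xi_s+2\min\{\Theta\|v\|_{W^{1,\infty}},\,C|v_x|_\infty\}\big)\|v\|_s^2,\tag{3}$$
*such that every local solution satisfies*
$$\begin{aligned}d\|u\|_s^2={}&\big[p(u)-2\varepsilon\|\Lambda^\theta u\|_s^2-2\lambda\|u\|_s^2+\|h(t,u)\|_s^2\big]dt\\&+\sum_kq_k(u)\,dW_k+2\sum_k\langle h_k(t,u),u\rangle_s\,d\widetilde W_k.\end{aligned}\tag{4}$$
*The dissipation term is omitted if $\varepsilon=0$. In particular, $u\in C([0,\tau);H^s)$.*

*Proof.* For finite $n$ and $v\in H^s$, set
$$p^n(v)=\sum_k\big(\langle J_nQ_k^2v,J_nv\rangle_s+\|J_nQ_kv\|_s^2\big)-2\langle J_nB(v),J_nv\rangle_s,\qquad q^n_k(v)=2\langle J_nQ_kv,J_nv\rangle_s.$$
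Since $J_n$ is smoothing, $p^n$ is a continuous quadratic form plus a continuous cubic form, and $q^n$ is a continuous $\ell^2$-valued quadratic form. By Lemma 2 and density, these forms are bounded on the unit ball uniformly in $n$. By polarization, they are Lipschitz on each ball uniformly in $n$. They converge on the dense set $H^\infty$, so they converge everywhere to continuous limits $p,q$. Inequality (3) holds on $H^\infty$ by (1) and Lemma 2(c), and hence on $H^s$.

Itô's formula for $\|J_nu\|_s^2$ gives (4) with $p^n,q^n$ in place of $p,q$, and with $J_n$ inserted in the other terms. Integrate it and move the dissipation to the left. The left side is
$$\|J_nu(t)\|_s^2+2\varepsilon\int_0^t\|\Lambda^\theta J_nu\|_s^2,$$
which converges for every $t$ by monotone convergence.

For the right side, work before the time $\tau\wedge N\wedge\inf\{t<\tau:\|u\|_s>N\}$. By dominated convergence on each path, the drift converges in $L^1(dt)$ and the stochastic integrands converge in $L^2(dt;\ell^2)$. The right side therefore converges uniformly in probability, and almost surely along a subsequence. As $N$ is arbitrary, (4) holds simultaneously for all $t<\tau$, with a finite dissipation integral.

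Thus $\|u\|_s$ is continuous. Together with weak continuity, this gives continuity in $H^s$. ∎

## 5. Proof of A

### One comparison estimate

Let $\Pi_n$ be the sharp Fourier projection onto $|\xi|\le n$, with $\Pi_\infty=I$. For $R\in\mathbb N$, put $\chi(v)=\min\{1,(R+1-\|v\|_\sigma)_+\}$. For $R=\infty$, put $\chi=1$. Suppressing $t$, define
$$\mathbf b(v)=-\varepsilon\Lambda^{2\theta}v-\lambda v-\chi(v)B(v)+\tfrac12\sum_kQ_k^2v,\qquad\mathbf c(v)=\big(Q_kv,\ \chi(v)h_k(v)\big)_k.$$
With $\mathbf W=(W_k,\widetilde W_k)_k$, consider
$$du=\Pi_n\mathbf b(u)\,dt+\Pi_n\mathbf c(u)\,d\mathbf W.\tag{$E_{n,R}$}$$
Thus $(E_{\infty,\infty})$ is (E).

For each $N$ there is a deterministic $\kappa_N\in L^1_{\rm loc}(\mathbb R)$ such that, whenever $\|v\|_s,\|w\|_s\le N$ and $z=v-w$,
$$\|\mathbf b(v)\|_{s-m}+\|\mathbf c(v)\|_{s-m}^2\le\kappa_N,\tag{5}$$
$$\|\mathbf b(v)-\mathbf b(w)\|_{\sigma-m}\le\kappa_N\|z\|_\sigma,\qquad\|\mathbf c(v)-\mathbf c(w)\|_{\sigma-m}^2\le\kappa_N\|z\|_\sigma^2,\tag{6}$$
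$$2\langle\mathbf b(v)-\mathbf b(w),z\rangle_\sigma+\|\mathbf c(v)-\mathbf c(w)\|_\sigma^2\le\kappa_N\|z\|_\sigma^2.\tag{7}$$

Indeed, the $\Psi^{\gamma_0}$ seminorms of $Q_k$ are square-summable, so all linear terms lose at most $m$ derivatives. With $\|B(v)\|_{s-1}\le C\|v\|_s^2$ and (H), this gives (5).

For (6) and (7), write
$$B(v)-B(w)=vz_x+zw_x+\big(F(v)-F(w)\big).$$
The last two terms are $O(\|z\|_\sigma)$ in $H^\sigma$, since $H^\sigma$ and $H^{\sigma-1}$ are algebras and $s>\sigma+1$. The same holds for $h(v)-h(w)$, by (H). It also holds for $(\chi(v)-\chi(w))B(w)$ and $(\chi(v)-\chi(w))h(w)$, since $\chi$ is Lipschitz in $H^\sigma$. For the terms involving $h$, the implied constants are locally square-integrable in time.

Only $\chi(v)vz_x$ and the linear terms remain. They are $O(\|z\|_\sigma)$ in $H^{\sigma-m}$, which gives (6). In (7), diffusion and damping have the favourable sign. The others are controlled by Lemma 2(a),(b) with $J=I$ and $r=\sigma$, extended to $H^s$ by density.

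**Lemma 4.** *Let $\delta=s-m-\sigma>0$ and $1\le n\le l\le\infty$. Let $v,w$ solve $(E_{n,R})$ and $(E_{l,R})$ on $[0,\tau)$. Put $\zeta=\tau\wedge T\wedge\inf\{t<\tau:\|v\|_s\vee\|w\|_s>N\}$. Then, for $\eta>0$,*
$$\mathbb P\Big(\sup_{t<\zeta}\|v-w\|_\sigma>\eta\ \Big|\ \mathcal F_0\Big)\le\frac{C_{N,T}}{\eta^2}\big(\|v(0)-w(0)\|_\sigma^2+n^{-\delta}\big).$$

*Proof.* By (5), Itô's formula applies in $H^\sigma$. The drift of $\|v-w\|_\sigma^2$ is the left side of (7) with the projections inserted. Since $\|(I-\Pi_n)f\|_\sigma\le n^{-\delta}\|f\|_{s-m}$, removing them changes the drift by at most $8(N+1)\kappa_Nn^{-\delta}$, again by (5). Hence
$$X=\|v-w\|_\sigma^2+n^{-\delta}$$
has drift at most $8(N+1)\kappa_NX$ before $\zeta$. Apply Lemma 1(i). ∎

### Uniqueness

Take $n=l=R=\infty$ and let $N,T\to\infty$. Two local solutions with the same datum agree as long as both exist. Two maximal solutions also have the same lifetime, since neither can blow up while the other remains bounded.

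### Existence

Fix $R<\infty$. On $\Pi_nH^s$ all Sobolev norms are equivalent. By (6), the coefficients of $(E_{n,R})$ are Lipschitz on balls of this space, and their nonlinear parts vanish outside a ball. They are therefore globally Lipschitz, with constants in $L^1_{\rm loc}$ for the drift and $L^2_{\rm loc}$ for the noise. Picard iteration, applied on each event $\{\|u_0\|_s\le j\}$, gives a global solution $u_n$ with $u_n(0)=\Pi_nu_0$.

Since $\Pi_n$ is an orthogonal projection fixing $u_n$, the drift of $1+\|u_n\|_s^2$ is at most
$$2\langle\mathbf b(u_n),u_n\rangle_s+\|\mathbf c(u_n)\|_s^2\le\big(\Xi_s+2\Theta C_R+K_1(t,C_R)\big)(1+\|u_n\|_s^2).$$
Here we used (1) and (H), and $C_R$ bounds the $W^{1,\infty}$ norm on the support of $\chi$. Lemma 1(i) gives
$$\sup_n\mathbb P\Big(\sup_{t\le T}\|u_n\|_s>N\Big)\le\mathbb E\Big[1\wedge\frac{C_{R,T}(1+\|u_0\|_s^2)}{N^2}\Big]\xrightarrow[N\to\infty]{}0.\tag{8}$$

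By (8) and Lemma 4, $(u_n)$ is Cauchy in probability in $C([0,T];H^\sigma)$ for every $T$. Let $u^R$ be its adapted limit. The $H^s$ norm is lower semicontinuous on $H^\sigma$, so the bound (8) holds for $u^R$ too. Thus $u^R$ is locally bounded in $H^s$. It is progressive in $H^s$, being the pointwise limit of $\Pi_nu^R$.

By (5), (6) and (8),
$$\int_0^T\Big(\|\Pi_n\mathbf b(u_n)-\mathbf b(u^R)\|_{\sigma-m}+\|\Pi_n\mathbf c(u_n)-\mathbf c(u^R)\|_{\sigma-m}^2\Big)dt\longrightarrow0$$
in probability. Hence the integrals in the equation converge, and $u^R$ solves $(E_{\infty,R})$.

Before $\tau_R=\inf\{t\ge0:\|u^R(t)\|_\sigma\ge R\}$, the process $u^R$ solves (E). By uniqueness and continuity in $H^\sigma$, these solutions are consistent and $\tau_R$ is nondecreasing. They define a solution $u$ on $[0,\tau^*)$, where $\tau^*=\lim_R\tau_R$. We have $\tau_R>0$ once $R>\|u_0\|_\sigma$. If $\tau^*<\infty$, then $\sup_{t<\tau_R}\|u\|_\sigma=R$ for all such $R$. So $u$ is maximal. It is continuous in $H^s$ by Lemma 3.

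### Blow-up

By (3), (4) and (H), the process $X=1+\|u\|_s^2$ has drift at most $aX$, where
$$a(t)=\Xi_s+C|u_x|_\infty+K_1(t,\|u\|_{W^{1,\infty}}).$$
By Lemma 1(i), $e^{-\int_0^ta}X(t)$ is bounded on $[0,\tau^*)$. If $\tau^*<\infty$, then $X$ is unbounded. Therefore
$$\int_0^{\tau^*}\Big(|u_x|_\infty+K_1(t,\|u\|_{W^{1,\infty}})\Big)dt=\infty\quad\text{on }\{\tau^*<\infty\}.\tag{9}$$
This is impossible if $\|u\|_{W^{1,\infty}}$ stays bounded, which proves the criterion in A.

Finally, maximal solutions with the same datum at two admissible indices agree while both exist, by uniqueness at the smaller index. Each finite lifetime is a blow-up time of the same $W^{1,\infty}$ norm, so the lifetimes coincide. ∎

## 6. Proof of B, C1 and C2

**B1.** This is (9) with $K_1\equiv c_0$.

**B2.** Itô's formula applies directly in $H^1$, since $1<s-m$. By (H), and by (1) and Lemma 2(c) extended by density, the drift of $\|u\|_1^2$ is at most
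$$-2\varepsilon\|\Lambda^\theta u\|_1^2+(\Xi_1+c_0-2\lambda)\|u\|_1^2+c_0.\tag{10}$$
Thus $X=1+\|u\|_1^2+2\varepsilon\int_0^t\|\Lambda^\theta u\|_1^2$ has drift at most $(\Xi_1+c_0)X$. By Lemma 1(i), $\int_0^{\tau^*}\|\Lambda^\theta u\|_1^2\,dt<\infty$ on $\{\tau^*<\infty\}$.

For $1/2<\theta\le1$, the function $|\xi|^{2-2\theta}/(1+\xi^2)$ is integrable on $\mathbb R$ and summable on $\mathbb Z$. Cauchy–Schwarz in frequency therefore gives $|u_x|_\infty\le C\|\Lambda^\theta u\|_1$. Hence $\int_0^{\tau^*}|u_x|_\infty\,dt<\infty$ on $\{\tau^*<\infty\}$, and this event is null by B1.

**B3.** By (10) and Lemma 1(ii), $\mathbb E[\|u(t)\|_1^2\mid\mathcal F_0]\le y(t)$, where
$$y'=(\Xi_1+c_0-2\lambda)y+c_0,\qquad y(0)=\|u_0\|_1^2.$$
For any $0<\kappa<2\lambda_\infty-\Xi_1-c_0$, we have $y'\le c_0-\kappa y$ at large times. So $\limsup_{t\to\infty}y(t)\le c_0/\kappa$, which proves B3.

**C1.** Apply the scalar Itô formula to $X=V(\|u\|_s^2)$, using (4). The dissipation and the term $\frac12V''\sum_kq_k(u)^2$ are nonpositive. By (3) and (V), the remaining drift is at most $gX$. Lemma 1(i) gives
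$$\mathbb P\Big(\sup_{t<T\wedge\tau^*}\|u\|_s>N\ \Big|\ \mathcal F_0\Big)\le\frac{V(\|u_0\|_s^2)\,e^{\int_0^Tg}}{V(N^2)}.\tag{11}$$
Letting $N\to\infty$ for each $T$ shows that $\tau^*=\infty$. Lemma 1(ii) then gives the expectation bound.

**C2.** By (11) and Lemma 4,
$$\mathbb P\Big(\sup_{t\le T}\|u^j-u\|_\sigma>\eta\ \Big|\ \mathcal F_0\Big)\le\frac{V(\|u_0^j\|_s^2)+V(\|u_0\|_s^2)}{V(N^2)}e^{\int_0^Tg}+\frac{C_{N,T}}{\eta^2}\|u_0^j-u_0\|_\sigma^2.$$
For $t\le T$, the conditional expectation in C2 is at most $\eta^2$ plus this probability. Let $j\to\infty$, then $N\to\infty$, and then $\eta\to0$. ∎

## 7. Proof of C3

Everything above holds from any initial time $t_0$. Let $\mathcal C\subset C_b(H^s)$ consist of the bounded functions whose restriction to each closed ball of $H^s$ is $H^\sigma$-continuous. On $\mathbb T$ these balls are $H^\sigma$-compact, so the restrictions are uniformly continuous.

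**Markov property.** Let $\varphi\in\mathcal C$, and let $\mathcal F_{t_0}$-measurable data $\xi_j$ converge to $\xi$ in the sense of C2. At time $t$, their solutions converge in probability in $H^\sigma$. By (11), they are bounded in probability in $H^s$. Hence
$$\mathbb E\varphi(u(t;t_0,\xi_j))\to\mathbb E\varphi(u(t;t_0,\xi)).\tag{12}$$
For deterministic data, this says that $P_{t_0,t}\mathcal C\subset\mathcal C$. We also have
$$\mathbb E\varphi(u(t;t_0,\xi))=\mathbb E(P_{t_0,t}\varphi)(\xi).\tag{13}$$
For finite-valued $\xi$, this follows from uniqueness, because $u(t;t_0,v)$ is constructed from increments after $t_0$ and is thus independent of $\mathcal F_{t_0}$. For general $\xi$, approximate pointwise in $H^s$ by finite-valued data and use (12).

**Compactness.** *If random variables $\xi_j$ are bounded in probability in $H^s$, there are a subsequence and a Borel probability $\nu$ on $H^s$ such that $\mathbb E\varphi(\xi_j)\to\int\varphi\,d\nu$ for every $\varphi\in\mathcal C$.*

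To see this, consider the epigraph of the norm,
$$Y=\{(v,y)\in H^\sigma\times\mathbb R:\ v\in H^s,\ \|v\|_s\le y\}.$$
It is closed in $H^\sigma\times\mathbb R$, and its subsets $\{y\le N\}$ are compact. By Prokhorov's theorem, the laws of $(\xi_j,\|\xi_j\|_s)$ have a weakly convergent subsequence on $Y$. For $\varphi\in\mathcal C$, the function $(v,y)\mapsto\varphi(v)$ is continuous on all of $Y$, because a convergent sequence in $Y$ stays in one $H^s$ ball. So we may take for $\nu$ the first marginal of the limit. This is a Borel measure on $H^s$, since the projection $Y\to H^s$ is the pointwise limit of the continuous maps $(v,y)\mapsto\Pi_nv$.

**The measures.** Put $U_j(t)=u(t;-j,0)$. By C1,
$$\mathbb EV(\|U_j(t)\|_s^2)\le V(0)e^{\|g\|_{L^1(\mathbb R)}}\qquad(t\ge-j),$$
so the compactness statement applies at each fixed time. Pass to a diagonal subsequence along which $\mathbb E\varphi(U_j(t))$ converges for every integer $t$ and every $\varphi\in\mathcal C$. By uniqueness and (13),
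$$\mathbb E\varphi(U_j(t))=\mathbb E(P_{t_0,t}\varphi)(U_j(t_0))\qquad(-j\le t_0\le t).\tag{14}$$

Since $P_{t_0,t}\varphi\in\mathcal C$, taking $t_0$ to be an integer shows that the left side converges for every real $t$. By the compactness statement, its limit has the form $\int\varphi\,d\mu_t$ for a probability $\mu_t$ on $H^s$. Letting $j\to\infty$ in (14) now gives
$$\int\varphi\,d\mu_t=\int P_{t_0,t}\varphi\,d\mu_{t_0}\qquad(t_0\le t,\ \varphi\in\mathcal C).$$
Finally, any $\varphi\in C_b(H^s)$ is the bounded pointwise limit of $\varphi\circ\Pi_n\in\mathcal C$. Dominated convergence extends the identity to $\varphi$. This completes the proof of the theorem. ∎
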